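\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lr}{L(\mathbb{R})}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fB}{\mathfrak{B}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
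\newtheorem{ques}[thm]{Question}

\title[J\'onsson filters and J\'onsson cardinals]
{J\'onsson filters and the J\'onsson cardinals of determinacy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under $\ZF+\AD+V=\lr$, we show that an uncountable cardinal is J\'onsson iff it
carries a J\'onsson filter iff it is less than $\Theta$. Below $\Theta$ we need
only $\AD^+$, and every uniform ultrafilter is a J\'onsson filter; in fact every
ultrafilter satisfies a canonical partition theorem. We also determine the
J\'onsson cardinals of every model of $\AD^++V=L(\pow(\RR))$.
\end{abstract}
\maketitle

\section{Introduction}

Work in $\lr$, under $\AD$. We will prove that the J\'onsson cardinals are
exactly the uncountable cardinals below $\Theta$. We also prove that on each such
$\kappa$, a single filter contains witnesses to J\'onssonness for all colorings.
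When $\cof(\kappa)>\om$, any uniform ultrafilter will do. The reason is that for
every ultrafilter on $\kappa$, the points of a large set behave like finite
tuples of indiscernibles.

The background is as follows. Kleinberg \cite{Kle} proved from $\AD$ that
$\aleph_\om$ is Rowbottom and that each uncountable $\aleph_n$ carries a
J\'onsson filter; see Ben-Neria and Garti \cite{BG} for recent work on such
filters. Steel \cite[8.27]{outline} proved that in $\lr$ the uncountable regular
cardinals below $\Theta$ are measurable. Jackson, Ketchersid, Schlutzenberg and
Woodin \cite[Theorem 2.1]{JKSW} proved that in $\lr$ all uncountable cardinals
below $\Theta$ are J\'onsson and have certain Rowbottom-like properties. They
asked \cite[Question 2.5]{JKSW} whether any $\kappa\geq\Theta$ has these
properties. We answer this negatively.

It is reported in \cite{JKSW} that Woodin obtained J\'onssonness below $\Theta$
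from $\AD^+$. This also follows from the theorem of Blue and Sargsyan \cite{BS}
that under $\AD^+$, $\om_1$ is club $\Theta$-Berkeley. Blue and Sargsyan also
show that in $\lr$, $\om_1$ is not $\Theta^+$-Berkeley, which is the closest
earlier negative result we know of. In both \cite{JKSW} and \cite{BS}, the
witness for a coloring is built from a mouse depending on the coloring, and
nothing makes the witnesses for different colorings meet. Our treatment of
ultrafilters is modelled on the analysis of measures on small ordinals by Kunen
and Jackson (see \cite{Jac}). Like \cite{BS}, it rests on the $\HOD$ analysis
and full normalization. We have not been able to weaken $\AD^+$ to $\AD$.

We now fix terminology. The base theory is $\ZF$, and $\AD^+$ includes
$\mathsf{DC}_\RR$. Let $\kappa$ be an uncountable cardinal. As in \cite{JKSW},
\[ [\kappa]^{<\om}_{<\delta}\rightarrow[\kappa]^{<\om}_\gamma \]
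means that whenever $\lambda<\delta$ and $F\colon[\kappa]^{<\om}\to\lambda$, some
$A\sub\kappa$ of size $\kappa$ has $|F``[A]^{<\om}|\leq\gamma$. The case
$\delta=\kappa$, $\gamma=\om$ defines \emph{Rowbottom}. A set $A$ \emph{omits}
the color $c$ if $c\notin F``[A]^{<\om}$. We call $\kappa$ \emph{J\'onsson} if
for each $F\colon[\kappa]^{<\om}\to\kappa$, some set of size $\kappa$ omits some
$c<\kappa$.

A filter on $\kappa$ is \emph{uniform} if it contains all final segments and all
its members have size $\kappa$. A \emph{J\'onsson filter} is a uniform filter
$\sF$ such that for each $F\colon[\kappa]^{<\om}\to\kappa$, some $A\in\sF$ omits
some $c<\kappa$.

The \emph{pattern} of a finite sequence $u$ of ordinals consists of its length
and the relation $\{(i,j):u_i<u_j\}$. We write $u\equiv_\lambda v$ if $u,v$ have
the same pattern and $\min(u_i,\lambda)=\min(v_i,\lambda)$ for all $i$.

\section{Main Results}

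Our first result is the classification.

\begin{thm}\label{classification}
Assume $\AD^++V=L(\pow(\RR))$. For an uncountable cardinal $\kappa$, the
following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\kappa$ is J\'onsson.
\item[\textup{(b)}] $\kappa$ carries a J\'onsson filter.
\item[\textup{(c)}] Either $\kappa<\Theta$, or $\kappa=\Theta$ and $\Theta$ is
singular.
\end{itemize}
Moreover, $\kappa$ is Rowbottom iff these hold and
$\cof(\kappa)\in\{\om,\kappa\}$.
\end{thm}

In $\lr$, $\AD$ implies $\AD^+$, and $\Theta$ is regular. So we have:

\begin{cor}\label{lrcor}
Assume $\AD+V=\lr$. Every uncountable cardinal below $\Theta$ carries a
J\'onsson filter, and no cardinal $\kappa\geq\Theta$ is J\'onsson.
\end{cor}

Below $\Theta$ we prove considerably more. Parts (d) and (e) of the next theorem
are the conclusions of \cite[Theorem 2.1]{JKSW}, which we recover by a different
argument.

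\begin{thm}\label{below}
Assume $\AD^+$, and let $\kappa<\Theta$ be an uncountable cardinal.
\begin{itemize}
\item[\textup{(a)}] There is a J\'onsson filter on $\kappa$, and every uniform
ultrafilter on $\kappa$ is a J\'onsson filter.
\item[\textup{(b)}] In fact, let $U_m$, for $m<\om$, be ultrafilters on $\kappa$,
and let $F\colon[\kappa]^{<\om}\to\kappa$. Then for all but countably many
$c<\kappa$, some $A\in\bigcap_mU_m$ omits $c$.
\item[\textup{(c)}] For each nonprincipal ultrafilter $U$ on $\kappa$ there is
$k<\om$ such that if $U$ is $\mu$-complete, $\lambda<\mu$ and
$F\colon[\kappa]^{<\om}\to\lambda$, then for some $A\in U$,
\[ |F``[A]^n|\leq(nk)^{nk}\quad\text{for all }n\geq1. \]
\item[\textup{(d)}]
$[\kappa]^{<\om}_{<\kappa}\rightarrow[\kappa]^{<\om}_{\cof(\kappa)}$ and
$[\kappa]^{<\om}_{<\cof(\kappa)}\rightarrow[\kappa]^{<\om}_{\om}$.
\item[\textup{(e)}] If $\lambda\leq\kappa$ is an uncountable cardinal and
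$F\colon[\kappa]^{<\om}\to\lambda$, then there are $A\sub\kappa$ of size $\kappa$
and a club $C\sub\lambda$ of size $\lambda$ such that $A$ omits every $c\in C$.
\end{itemize}
\end{thm}

All of these come from the following canonical partition theorem, and its
version for countably many ultrafilters (Lemma \ref{several}).

\begin{thm}\label{canonical}
Assume $\AD^+$. Let $U$ be an ultrafilter on an uncountable cardinal
$\kappa<\Theta$. There are $k<\om$ and $s\colon\kappa\to\kappa^k$, depending only
on $U$, such that for every $F\colon\kappa^{<\om}\to\kappa$ there is $A\in U$
with the following property. If $\vec\alpha,\vec\beta\in A^n$,
$\lambda\leq\kappa$ and
\[ s(\alpha_0)\conc\cdots\conc s(\alpha_{n-1})\equiv_\lambda
   s(\beta_0)\conc\cdots\conc s(\beta_{n-1}), \]
then $\min(F(\vec\alpha),\lambda)=\min(F(\vec\beta),\lambda)$.
\end{thm}

We freely use some standard consequences of $\AD+\mathsf{DC}_\RR$ (see
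\cite{Jac,Kan}). Every ultrafilter is countably complete. For $\kappa<\Theta$,
the coding lemma gives a surjection of $\RR$ onto $\pow(\kappa)$, so countable
and dependent choice hold for objects coded by subsets of $\kappa$. In
particular, successor cardinals below $\Theta$ have uncountable cofinality. By
theorems of Kunen, every countably complete filter on $\kappa<\Theta$ extends to
an ultrafilter, and every ultrafilter on $\kappa$ is ordinal definable. Finally,
$\Theta$ is a limit of cardinals which carry normal measures \cite{KKMW}.

Theorem \ref{below} has a consequence which does not mention filters.

\begin{cor}
Assume $\AD^+$. Let $\kappa<\Theta$ be an uncountable cardinal and
$F\colon[\kappa]^{<\om}\to\om$. Then $\kappa$ is the union of countably many sets
$A$ such that $F``[A]^n$ is finite for every $n$.
\end{cor}

\begin{proof}
Otherwise these sets, which include all singletons, generate a proper
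$\sigma$-ideal. Extend its dual filter to an ultrafilter. This contradicts
\ref{below}(c) with $\mu=\om_1$.
\end{proof}

\begin{rem}
The finite bounds in \ref{below}(c) must depend on $U$. Let $U$ be a copy on
$\om_1$ of the $k$th power of the club measure. Color a pair of $k$-element sets
by the way they interleave. Every set in $U$ realizes all interleavings.

Corollary \ref{lrcor} refutes every nontrivial instance of \ref{below}(d),(e) at
every $\kappa\geq\Theta$ in $\lr$. For let $F$ witness that $\kappa$ is not
J\'onsson, let $0<\lambda\leq\kappa$, and replace the values $\geq\lambda$ of $F$
by $0$. Then every set of size $\kappa$ realizes all $\lambda$ colors.
\end{rem}

We leave the following open.

\begin{ques}
Does Theorem \ref{below} follow from $\AD$ alone?
\end{ques}

\begin{ques}
Assume $\AD^+$. Can the Rowbottom property of $\aleph_\om$ be witnessed by a
single uniform filter? Does every cardinal $\kappa<\Theta$ of uncountable
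cofinality carry a uniform $\cof(\kappa)$-complete ultrafilter?
\end{ques}

Inner model theory enters the positive results through just one lemma.

\begin{dfn}
A \emph{list} on $\kappa$ is a sequence $S=\langle S_\alpha\rangle_{\alpha<\kappa}$
with $S_\alpha\sub\om\times\alpha^{<\om}$. An \emph{index} for $S$ is a function
$r$ on $\kappa$ such that $r(\alpha)\in\om\times\alpha^{<\om}$ for all $\alpha$,
and
\[ \alpha<\beta\ \text{ and }\ r(\alpha)=r(\beta)\quad\Longrightarrow\quad
   S_\alpha=S_\beta\cap(\om\times\alpha^{<\om}). \]
\end{dfn}

\begin{lem}\label{index}
Assume $\AD^+$. Every list on an ordinal $\kappa<\Theta$ has an index.
\end{lem}

In Section \ref{sec:lists} we prove this and deduce Theorem \ref{canonical}.
Section \ref{sec:hulls}, which is independent of Section \ref{sec:lists},
contains the negative results. Section \ref{sec:main} completes the proofs.

\section{Analysis of lists and ultrafilters}\label{sec:lists}

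By \emph{premouse} we mean a premouse over a real, possibly built relative to an
iteration strategy. Let $\sT$ be a normal iteration tree with models $\sM_\xi$,
for $\xi\leq\theta$, and maps $i_{\xi,\eta}$. We use only the following standard
facts; see \cite{outline}.
\begin{itemize}
\item[(T1)] For limit $\delta\leq\theta$, the branch $[0,\delta)_\sT$ is club in
$\delta$ and drops only finitely often, and $\sM_\delta$ is the direct limit
along it.
\item[(T2)] The critical points of the extenders used along a branch strictly
increase.
\item[(T3)] If an extender with critical point $\mu$ is applied to $\sM_\alpha$
without dropping, then $\pow(\mu)\cap\sM_\alpha=\pow(\mu)\cap\sM_\theta$.
\item[(T4)] In a model of $\ZFC$ which contains $\sT$ and in which $\sM_0$ is
countable, $|\sM_\xi|\leq|\xi|+\om$.
\end{itemize}

We also quote the reflected form of the $\HOD$ analysis.

\begin{fact}\label{hodfact}
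Assume $\AD^+$. Every true $\Sigma^2_1$ statement has a witness in a transitive
model $N\supseteq\RR$ of $\ZF$ without Power Set, such that every bounded subset
of $\Theta^N$ in $N$ belongs to the last model of a normal iteration tree on a
countable premouse.
\end{fact}

This combines two known results. The first, due to Steel and Woodin, supplies
$N$. If $V=\lr$ then $N$ is a level of $\lr$; in general it is a level of
$L^\Psi(\RR)$ for a suitable strategy $\Psi$. Every set in $N$ is ordinal
definable there from $\Psi$ and a real $x$, and $(\HOD_{\Psi,x}|\Theta)^N$ is an
initial segment of the direct limit $\sM_\infty(P,\Sigma)$ of the countable
iterates of a countable mouse $P$ over $x$. See \cite[\S7]{SW} and
\cite[\S3]{BS} for $\lr$, and \cite[\S\S2, 4]{BS} and \cite{ST} for $\AD^+$. The
second is the consequence of full normalization, due to Schlutzenberg and Steel,
that $\sM_\infty(P,\Sigma)$ is the last model of a single normal tree on $P$; see
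\cite{Sch,MPSC}. The tree is in general uncountable.

The proof of the next lemma adapts the reflection argument which shows that
comparison terminates.

\begin{lem}\label{tree}
Let $\sT$ be a normal tree on a countable premouse, with last model $\sM_\theta$.
Then every list $S\in\sM_\theta$ has an index.
\end{lem}

\begin{proof}
Let $S$ be a list on $\kappa$. The models of $\sT$ are uniformly wellorderable.
So there is a set of ordinals $Z$ which codes $\sT$, with its models and maps,
and an enumeration of $\sM_0$ in type $\om$. Work in $L[Z]$. Fix a large regular
$\chi$ and a wellorder $\lhd$ of $H_\chi$. For $\alpha<\kappa$ let $X_\alpha$ be
the Skolem hull of $\alpha$ in $(H_\chi,\in,\lhd,\sT,S)$. We claim that
\begin{equation}\label{eq:hull}
S_\alpha=B\cap(\om\times\alpha^{<\om})\quad\text{for some }B\in X_\alpha.
\end{equation}
This suffices. For let $\langle\tau_n\rangle_{n<\om}$ enumerate the Skolem terms,
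and let $r(\alpha)$ be the least $(n,a)\in\om\times\alpha^{<\om}$ such that
$B=\tau_n(a)$ is as in \eqref{eq:hull}. Then $r$ is an index.

Write $X=X_\alpha$. If $\alpha\in X$, take $B=S_\alpha$. Otherwise let $\delta$ be
the least ordinal of $X$ above $\alpha$. Then $\om<\alpha<\delta\leq\kappa$, both
$\alpha$ and $\delta$ are limits, and $X\cap\delta=\alpha$. Also $\delta$ is
regular, since otherwise $\cof(\delta)<\alpha$ and $X$ would be cofinal in
$\delta$. As $\delta\sub\sM_\theta$, (T4) gives $\delta\leq\theta$.

Let $b=[0,\delta)_\sT$. This is a club in $\delta$ which belongs to $X$, so
$\alpha\in b$. Choose $\xi_0\in b\cap\alpha$ beyond the drops of $b$. The
increasing enumeration of $b\setminus\xi_0$ is in $X$, so $b\cap[\xi_0,\alpha)$
has ordertype $\alpha$. By (T2), the extender applied to $\sM_\alpha$ along $b$
has critical point at least $\alpha$, and $i_{\alpha,\delta}$ is the identity on
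$\alpha$. Since $S_\alpha\in\sM_\theta$, (T3) gives $S_\alpha\in\sM_\alpha$.

By (T1), $S_\alpha=i_{\xi,\alpha}(\bar S)$ for some $\xi\in b\cap[\xi_0,\alpha)$
and $\bar S\in\sM_\xi$. Now $\sM_\xi\in X$ and $|\sM_\xi|\in X\cap\delta=\alpha$,
so $\sM_\xi\sub X$. Therefore
\[ B=i_{\xi,\delta}(\bar S)=i_{\alpha,\delta}(S_\alpha) \]
belongs to $X$, and it satisfies \eqref{eq:hull}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{index}]
A list on $\kappa<\Theta$ is coded by a prewellorder of $\RR$ of length $\kappa$
together with one more set of reals. By the coding lemma, quantification over
functions $\kappa\to\om\times\kappa^{<\om}$ is projective in the prewellorder. So
the existence of a list with no index is a $\Sigma^2_1$ statement. If it were
true, there would be a witness in a model $N$ as in Fact \ref{hodfact}. The
corresponding list is coded by a bounded subset of $\Theta^N$ in $N$. So it has
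an index by Lemma \ref{tree}, a contradiction.
\end{proof}

For the rest of this section, assume $\AD^+$ and fix an uncountable cardinal
$\kappa<\Theta$. We now construct the function $s$ of Theorem \ref{canonical}.
The point is clause (b) below, which eliminates the largest coordinate from an
arbitrary relation.

\begin{lem}\label{support}
Let $U$ be an ultrafilter on $\kappa$. There are $k<\om$ and
$s=(f_1,\ldots,f_k)\colon\kappa\to\kappa^k$ such that:
\begin{itemize}
\item[\textup{(a)}] On a set in $U$, $s$ is injective and $f_1<\cdots<f_k$. No
$f_i$ is constant on a set in $U$.
\item[\textup{(b)}] For $1\leq i\leq k$ and $R\sub\kappa^{<\om}\times\kappa$,
there are $R^*\sub\kappa^{<\om}\times\kappa^{i-1}$ and $A\in U$ such that for all
$\alpha\in A$ and $b\in f_i(\alpha)^{<\om}$,
\[ R(b,f_i(\alpha))\iff R^*(b,s(\alpha)\rest(i-1)). \]
\end{itemize}
\end{lem}

\begin{proof}
We compare functions $\kappa\to\kappa$ modulo $U$. This order is wellfounded, by
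countable completeness and dependent choice. Say that $g_1,\ldots,g_m$
\emph{determine} $f$ if for some $h$ we have
$f(\alpha)=h(g_1(\alpha),\ldots,g_m(\alpha))$ almost everywhere. For $m=0$ this
means that $f$ is almost everywhere constant.

Let $f_i$ be a least function not determined by $f_1,\ldots,f_{i-1}$, as long as
there is one. Then $f_1<f_2<\cdots$, and
\begin{equation}\label{eq:below}
\text{every }g<f_i\text{ is determined by }f_1,\ldots,f_{i-1}.
\end{equation}

Suppose that $f_n$ is defined for all $n\geq1$. The identity determines every
$f_n$. So we may choose $g_1<\cdots<g_m$ which determine every $f_n$, with
$g=g_m$ as small as possible. If $g<f_n$ for some $n$, then by \eqref{eq:below},
$f_1,\ldots,f_{n-1}$ determine $f_n$, which is false. So $f_n<f_{n+1}\leq g$ for
all $n$.

Write $b(\alpha)=(g_1(\alpha),\ldots,g_{m-1}(\alpha))$. Fix $A\in U$ and
functions $h_n$ such that for all $\alpha\in A$ and all $n$,
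\[ b(\alpha)\in g(\alpha)^{m-1}\quad\text{and}\quad
   f_n(\alpha)=h_n(b(\alpha),g(\alpha))<g(\alpha). \]
Let $r$ be an index for the list
\[ S_\beta=\{(n,b\conc\langle\xi\rangle):
   n\geq1,\ b\in\beta^{m-1},\ \xi<\beta,\ h_n(b,\beta)=\xi\}. \]
Shrinking $A$, we may assume that $r(g(\alpha))=(n_0,a(\alpha))$ on $A$, where
$n_0$ and the length of $a(\alpha)$ are constant. Suppose that
$\alpha,\alpha'\in A$, $b(\alpha)=b(\alpha')$, $a(\alpha)=a(\alpha')$ and
$g(\alpha)\leq g(\alpha')$. Then
\[ (n,b(\alpha)\conc\langle f_n(\alpha)\rangle)\in
   S_{g(\alpha)}\sub S_{g(\alpha')}, \]
so $f_n(\alpha')=f_n(\alpha)$. Thus the coordinates of $b$ and $a$ determine every
$f_n$. They are all less than $g$, contradicting the choice of $g$.

So the construction stops after some number $k$ of steps. Then $f_1,\ldots,f_k$
determine the identity, and (a) follows.

For (b), let $r$ be an index for the list
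$S_\beta=\{(0,b):b\in\beta^{<\om},\ R(b,\beta)\}$. By \eqref{eq:below} and
countable completeness, there is $A\in U$ on which $r(f_i(\alpha))$ depends only
on $s(\alpha)\rest(i-1)$. Let $R^*(b,t)$ hold iff there is $\alpha'\in A$ with
$s(\alpha')\rest(i-1)=t$ and $(0,b)\in S_{f_i(\alpha')}$. The forward implication
in (b) is witnessed by $\alpha'=\alpha$. Conversely, given a witness $\alpha'$, we
have $r(f_i(\alpha))=r(f_i(\alpha'))$, and the entries of $b$ lie below both
$f_i(\alpha)$ and $f_i(\alpha')$. Hence $(0,b)\in S_{f_i(\alpha)}$.
\end{proof}

We call such an $s$ a \emph{support} for $U$. Theorem \ref{canonical} is the case
of the next lemma in which all the $(U_m,s_m)$ are equal, with $A=\bigcap_mA_m$.

\begin{lem}\label{several}
For $m<\om$ let $U_m$ be an ultrafilter on $\kappa$ with support $s_m$. Let
$F\colon\kappa^{<\om}\to\kappa$. There are sets $A_m\in U_m$ such that whenever
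$\alpha_j,\beta_j\in A_{m_j}$ for $j<n$, $\lambda\leq\kappa$ and
\[ s_{m_0}(\alpha_0)\conc\cdots\conc s_{m_{n-1}}(\alpha_{n-1})\equiv_\lambda
   s_{m_0}(\beta_0)\conc\cdots\conc s_{m_{n-1}}(\beta_{n-1}), \]
we have $\min(F(\vec\alpha),\lambda)=\min(F(\vec\beta),\lambda)$.
\end{lem}

\begin{proof}
By countable choice and countable completeness, we may fix $n$ and
$m_0,\ldots,m_{n-1}$. We work inside sets witnessing \ref{support}(a). Let
$\vec l=\langle l_j\rangle_{j<n}$, where $l_j$ is at most the length of
$s_{m_j}$. An \emph{$\vec l$-sequence from the sets $A_m$} is a sequence
\[ u=(s_{m_0}(\alpha_0)\rest l_0)\conc\cdots\conc
     (s_{m_{n-1}}(\alpha_{n-1})\rest l_{n-1}),\qquad\alpha_j\in A_{m_j}. \]
We prove the following by induction on $l=\sum_jl_j$.

\smallskip
\emph{Claim.} For every $R\sub\kappa\times\kappa^l$ there are $A_m\in U_m$ such
that if $u,v$ are $\vec l$-sequences from these sets, $c<\lambda\leq\kappa$ and
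$u\equiv_\lambda v$, then $R(c,u)\iff R(c,v)$.
\smallskip

For $l=0$ there is nothing to prove. Let $l>0$. There are finitely many patterns
of length $l$, so it suffices to handle sequences $u$ of one pattern $p$. The
positions at which $u$ attains its maximum depend only on $p$, and each is the
last position of one of the $n$ blocks. Let $u^-$ result from deleting all these
positions. Then $u^-$ is an $\vec l'$-sequence, for some $\vec l'$ of smaller sum
which depends only on $p$. Since $u$ can be recovered from $u^-$ and $\max u$,
there is a relation $R_1$ such that
\[ R(c,u)\iff R_1(\langle c\rangle\conc u^-,\max u). \]

Fix $j$ such that the maximum is attained in block $j$. Apply \ref{support}(b) to
$U_{m_j}$, $i=l_j$ and $R_1$. If $\alpha_j$ lies in the resulting set and
$c<\max u$, then
\[ R(c,u)\iff
   R_1^*(\langle c\rangle\conc u^-,\ s_{m_j}(\alpha_j)\rest(l_j-1)). \]
The last argument is block $j$ of $u^-$. So the right side has the form
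$R_2(c,u^-)$. Shrink the sets further by applying the induction hypothesis to
$R_2$.

Now let $u\equiv_\lambda v$ have pattern $p$, and let $c<\lambda$. If
$\max u<\lambda$ then $u=v$. Otherwise both maxima are at least $\lambda$, and
$u^-\equiv_\lambda v^-$, so
\[ R(c,u)\iff R_2(c,u^-)\iff R_2(c,v^-)\iff R(c,v). \]
This proves the claim.

Finally, take each $l_j$ maximal. Then $u$ determines $\vec\alpha$, by
\ref{support}(a). Apply the claim to the relation ``$F(\vec\alpha)=c$''.
\end{proof}

\section{Analysis of hulls at and above $\Theta$}\label{sec:hulls}

Throughout this section assume $\AD^++V=L(\pow(\RR))$. We need two known facts
about $\HOD$. The first is due to Woodin (see \cite{SW,Tr}). We recall the proofs
for convenience.

\begin{lem}\label{hod}
\textup{(a)} $\HOD=L[A]$ for some $A\sub\Theta$.

\textup{(b)} If $\lambda\geq\Theta$ is regular in $\HOD$, then every club in
$\lambda$ contains a club belonging to $\HOD$. In particular, $\lambda$ is
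regular.
\end{lem}

\begin{proof}
(a) A \emph{condition} is a nonempty $\OD$ subset of some $\pow(\RR)^n$ which is a
surjective image of $\RR$. Let $q\leq p$ if every member of $q$ extends a member
of $p$. Each condition is coded by a set of reals. Order the conditions by the
least Wadge rank of a code, and then by the $\OD$ wellorder. This has ordertype
at most $\Theta$. Let $A\sub\Theta$ code the resulting copy of the forcing, and
also record which of the statements ``$B_i\sub B_j$'' and ``$B_i=\{x\}$ for some
$x$ with $x(m)=l$'' hold of all members $\vec B$ of a given condition. Then
$A\in\HOD$.

Let $g\colon\om\to\pow(\RR)$ be a generic enumeration, added with finite
conditions. The conditions containing an initial segment of $g$ form a filter
$G$. It is $\HOD$-generic. For given a dense $\OD$ set $D$, the $n$-tuples below a
given Wadge rank which have no extension in $\bigcup D$ form an $\OD$ set, and
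this set must be empty. From $A$ and $G$ one uniformly recovers $g$, and hence
$V$. Every condition belongs to some such $G$. So every $\OD$ set of ordinals is
computed by the forcing relation of $L[A]$.

(b) A given club has the form $C_B$, where $B\sub\RR$ and $B'\mapsto C_{B'}$ is an
$\OD$ map from $\pow(\RR)$ to clubs in $\lambda$. Let $\Gamma$ consist of the sets
of Wadge rank at most that of $B$. For $\xi<\lambda$, the set
$\{\min(C_{B'}\setminus\xi):B'\in\Gamma\}$ is in $\HOD$ and has ordertype less
than $\Theta$. So its supremum $h(\xi)$ is less than $\lambda$. The limit ordinals
closed under $h$ form a club in $\HOD$ which is contained in $C_B$.
\end{proof}

Fix $A$ as in (a). Then $A^\#$ does not exist, for otherwise it would belong to
$\HOD=L[A]$.

Given $\kappa\geq\Theta$, we consider structures
\[ \fB=(H_\chi^{\HOD},\in,\lhd,A,\Theta,\kappa,\ldots)\in\HOD, \]
where $\chi$ is large and regular in $\HOD$, $\lhd$ is a wellorder, and there are
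finitely many further constants. Hulls are taken in $\fB$. If $\kappa$ is
J\'onsson, then coding the Skolem functions into one coloring gives $X\prec\fB$
such that
\begin{equation}\label{eq:X}
|X\cap\kappa|=\kappa\quad\text{and}\quad\kappa\not\sub X.
\end{equation}
The set $X$ need not belong to $\HOD$.

\begin{rem}\label{gap}
Let $X\prec\fB$, and let $\gamma\notin X$ be a limit of ordinals of $X$. Suppose
$\delta$ is the least ordinal of $X$ above $\gamma$. Then $\delta$ is a limit
ordinal, and $\gamma$ belongs to every club $e\sub\delta$ with $e\in X$. Indeed,
by elementarity $e\cap X$ is cofinal in $X\cap\delta=X\cap\gamma$.
\end{rem}

The next lemma combines Kunen's argument that a J\'onsson cardinal yields $0^\#$
with the argument of Tryba \cite{Try} and Woodin on nonreflecting stationary
sets.

\begin{lem}\label{above}
No cardinal $\kappa>\Theta$ is J\'onsson.
\end{lem}

\begin{proof}
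Let $\lambda=(\Theta^+)^{\HOD}\leq\kappa$. In $\HOD$ there is a stationary set
$S\sub\lambda$ such that every limit $\delta<\lambda$ has a club disjoint from
$S$. If $\Theta$ is regular, take the ordinals of $\HOD$-cofinality $\Theta$. In
general use $\square_\Theta$, which holds in $L[A]$ because $A\sub\Theta$
\cite[\S5]{Jen}. In $\HOD$, split $S$ into stationary sets
$\langle S_\zeta\rangle_{\zeta<\lambda}$, and add this sequence to $\fB$ as a
constant. Suppose $X\prec\fB$ satisfies \eqref{eq:X}, and let
$Y=\Hull(X\cup\Theta)$.

We have $\kappa\sub Y$. For otherwise, collapsing $Y\cap L_\kappa[A]$ gives a
nontrivial elementary $j\colon L_\kappa[A]\to L_\kappa[A]$ with critical point
above $\Theta$. As $\kappa$ is a cardinal, Kunen's theorem \cite[\S21]{Kan},
relativized to $A$ and applied in $L[A,j]$, shows that $A^\#$ exists.

So every ordinal below $\lambda$ is in the range of some
$h\colon\Theta^{<\om}\to\lambda$ with $h\in X$. For such $h$ we have
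$\sup\rg(h)\in X\cap\lambda$. Hence $X\cap\lambda$ is cofinal in $\lambda$.

Let $\zeta<\lambda$. By \ref{hod}(b), some $\gamma\in S_\zeta$ is a limit point of
$X\cap\lambda$. If $\gamma\notin X$, then the next ordinal of $X$ has a club in
$X$ disjoint from $S$, contrary to \ref{gap}. So $\gamma\in X$, and therefore
$\zeta\in X$. Thus $\Theta\sub X$, so $X=Y\supseteq\kappa$, contradicting
\eqref{eq:X}.
\end{proof}

For $\Theta$ itself we use a guessing sequence in the style of Jensen's proof of
$\diamondsuit^*$. The use of points of large cofinality in the last step is an
idea from Shelah's club guessing constructions of J\'onsson algebras
\cite[Chapter III]{Sh}.

\begin{lem}\label{at}
If $\Theta$ is regular, then $\Theta$ is not J\'onsson.
\end{lem}

\begin{proof}
In this proof, cardinalities, cofinalities and the ordinals $\om_\xi$ are computed
in $\HOD$. There $\Theta$ is a regular limit cardinal.

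Let $S$ be the set of limit ordinals $\gamma<\Theta$ which are singular in
$L[A\cap\gamma]$. For $\gamma\in S$, let $\beta(\gamma)$ be least such that
$L_{\beta(\gamma)}[A\cap\gamma]$ contains a cofinal map from a smaller ordinal
into $\gamma$. By condensation, $\beta(\gamma)<\gamma^+$. So in $\HOD$ we can fix
an array $\langle a_{\gamma,i}:\gamma\in S,\ i<\gamma\rangle$ with
\[ \{a_{\gamma,i}:i<\gamma\}=\pow(\gamma)\cap L_{\beta(\gamma)}[A\cap\gamma]. \]
Add the array to $\fB$ as a constant. Let $X\prec\fB$ with $|X\cap\Theta|=\Theta$
in $V$, and let $\zeta<\Theta$. We show that $\zeta\in X$; so \eqref{eq:X} is
impossible. By \ref{hod}(b), fix a club $E\sub\Theta$ in $\HOD$ such that each
$\gamma\in E$ is a limit point of $X\cap\Theta$ and satisfies $\gamma=\om_\gamma$.

\smallskip
\emph{Claim 1.} There are $\gamma\in S\cap E$ above $\zeta$, and $i<\gamma$, such
that $E\cap\gamma=a_{\gamma,i}$ and $\otp(E\cap\gamma)=\gamma$.
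\smallskip

Work in $\HOD$. Take a regular $\eta>\Theta$ with $E\in L_\eta[A]$. For
$\xi<\Theta$ let $Z_\xi$ be the Skolem hull of $\xi\cup\{A,E,\Theta\}$ in
$L_\eta[A]$. Put
\[ \gamma_0=\zeta+1,\qquad\gamma_{n+1}=\sup(Z_{\gamma_n}\cap\Theta)+1,\qquad
   \gamma=\sup_n\gamma_n. \]
Then $Z_\gamma\cap\Theta=\gamma$. So $Z_\gamma$ collapses to some
$L_\beta[A\cap\gamma]$, with $\Theta$ and $E$ going to $\gamma$ and $E\cap\gamma$.
It follows that $\gamma\in E$, that $\otp(E\cap\gamma)=\gamma$, and that $\gamma$
is regular in $L_\beta[A\cap\gamma]$. The same recursion, applied to the collapsed
structure, produces the same ordinals $\gamma_n$, and it can be carried out in
$L[A\cap\gamma]$. So $\gamma\in S$ and $\beta<\beta(\gamma)$. This proves the
claim. Fix such $\gamma$ and $i$.

\smallskip
\emph{Claim 2.} There is $e\in X$ such that $\gamma\in e$ and $|e|<\gamma$.
\smallskip

If $\gamma\in X$, take $e=\{\gamma\}$. Otherwise let $\delta<\Theta$ be the least
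ordinal of $X$ above $\gamma$. If $\delta$ is singular in $\HOD$, take a club
$e\sub\delta$ in $X$ of ordertype $\cof(\delta)$. This ordertype is in
$X\cap\delta\sub\gamma$, and $\gamma\in e$ by \ref{gap}.

Suppose instead that $\delta$ is regular in $\HOD$, and let
$Y=\Hull(X\cup\gamma)$. Each element of $Y\cap\delta$ is in the range of some
$h\colon\xi^{<\om}\to\delta$ with $h\in X$ and $\xi\in X\cap\gamma$. For such $h$
we have $\sup\rg(h)\in X\cap\delta\sub\gamma$. So $Y\cap\delta=\gamma$. Since
$Y\cap\Theta$ has ordertype $\Theta$, the elementary substructure
$Y\cap L_\Theta[A\cap\delta]$ of $L_\Theta[A\cap\delta]$ collapses to
$L_\Theta[A\cap\gamma]$, with $\delta$ going to $\gamma$. So $\gamma$ is regular in
$L_\Theta[A\cap\gamma]$. This contradicts $\beta(\gamma)<\Theta$, and proves the
claim.

\smallskip
Choose an infinite $\xi\in X\cap\gamma$ above $i$, $\zeta$ and $|e|$. Let $w$ be
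the set of all ordinals which are the $\om_{\xi+\zeta'+1}$th element of
$a_{\gamma',i'}$, for some $\gamma'\in e\cap S$, $i'<\min(\xi,\gamma')$ and
$\zeta'<\xi$. Then $w\in X$ and $|w|\leq|\xi|$.

Let $\nu=\om_{\xi+\zeta+1}$, so $\xi<\nu<\gamma$. Let $\alpha$ be the $\nu$th
element of $E$. By Claims 1 and 2, $\alpha\in w$. Since $E$ is closed,
$\cof(\alpha)=\nu$, so $w\cap\alpha$ is bounded in $\alpha$. Since $\alpha$ is a
limit point of $X\cap\Theta$, there is $\rho\in X$ with
$\alpha=\min(w\setminus\rho)$. Hence $\alpha\in X$, and so $\nu\in X$. As
$\xi\in X$, it follows that $\zeta\in X$.
\end{proof}

\section{Main proofs}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{below}]
We regard a coloring of finite sets as a coloring of tuples, by giving each tuple
the color of its range.

We begin with (c). Let $s=(f_1,\ldots,f_k)$ be a support for $U$. No $f_i$ is
almost everywhere constant, so by completeness each $f_i$ is almost everywhere at
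least $\lambda$. By Lemma \ref{several}, on some $A\in U$ the color of an
$n$-tuple depends only on a pattern of length $nk$. There are at most $(nk)^{nk}$
such patterns.

For (b), fix supports $s_m$ for the $U_m$. A \emph{type} is a pair
$\tau=(\vec m,p)$, where $\vec m\in\om^{<\om}$ and $p$ is a pattern. Given sets
$A_m\in U_m$, a \emph{tuple of type $\tau$} is some
$\vec\alpha\in\prod_jA_{m_j}$ such that the concatenation of the
$s_{m_j}(\alpha_j)$ has pattern $p$. Call $c$ \emph{$\tau$-persistent} if for
every choice of the $A_m$, some tuple of type $\tau$ has color $c$.

Suppose $c$ is $\tau$-persistent. Apply Lemma \ref{several} to the characteristic
function of $F^{-1}\{c\}$, with $\lambda=2$, and shrink the sets so that all
entries of supports are at least $2$. Then this function is constant on tuples of
type $\tau$, so all of them have color $c$. Hence no other color is
$\tau$-persistent. So only countably many colors are persistent for some type.
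Given any other $c$, choose sets witnessing nonpersistence for each type, and
intersect them to get sets $A_m\in U_m$. Then $\bigcup_mA_m$ omits $c$.

We turn to (a). By (b), every uniform ultrafilter is a J\'onsson filter. If
$\cof(\kappa)>\om$, the subsets of $\kappa$ of size less than $\kappa$ form a
$\sigma$-ideal, so there is a uniform ultrafilter $U$. In this case put $U_m=U$
for all $m$. If $\cof(\kappa)=\om$, take an increasing sequence of successor
cardinals $\kappa_m$ cofinal in $\kappa$. These have uncountable cofinality. Let
$U_m$ be the $\OD$-least uniform ultrafilter on $\kappa_m$, viewed as an
ultrafilter on $\kappa$. In either case,
\[ \sF=\{A\sub\kappa:A\in U_m\text{ for all but finitely many }m\} \]
is uniform, and it is a J\'onsson filter by (b).

For (d), keep these $U_m$, and let $F\colon[\kappa]^{<\om}\to\lambda$ where
$\lambda<\kappa$. Take sets $A_m$ as in Lemma \ref{several}, and let
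$A=\bigcup_mA_m$. Then $|A|=\kappa$. For $\alpha\in A$ put $s(\alpha)=s_m(\alpha)$,
where $m$ is least with $\alpha\in A_m$. By the lemma, for every $B\sub A$,
\begin{equation}\label{eq:count}
|F``[B]^{<\om}|\leq\om+\Bigl|\lambda\cap\bigcup_{\alpha\in B}\rg(s(\alpha))\Bigr|.
\end{equation}
Partition $A$ according to the finite set $\lambda\cap\rg(s(\alpha))$. The
ordertypes of the classes have supremum $\kappa$, since otherwise $A$ would inject
into $[\lambda]^{<\om}\times\eta$ for some $\eta<\kappa$. So a union of at most
$\cof(\kappa)$ classes has size $\kappa$. If $\lambda<\cof(\kappa)$, then a single
class has size $\kappa$. Now \eqref{eq:count} gives both relations.

Finally we prove (e), in cases.

\smallskip
\emph{Case 1: $\lambda$ is regular and $\lambda\neq\cof(\kappa)$.} Then
$\lambda<\kappa$, and (d) gives a set of size $\kappa$ on which $F$ is bounded in
$\lambda$.

\smallskip
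\emph{Case 2: $\lambda=\cof(\kappa)$.} Let $U$ be a uniform ultrafilter with
support $s$, and let $A\in U$ be as in Theorem \ref{canonical}. Consider a tuple
from $A$ with concatenated support $u$ and color $\gamma$. Its \emph{trace}
consists of the pattern of $u$ and the restriction of $u$ to
$\{i:u_i\leq\gamma\}$. The trace determines the color. For if two tuples with
supports $u,v$ and colors $\gamma\leq\gamma'$ have the same trace, then
$u\equiv_{\gamma+1}v$, so $\gamma=\gamma'$. Let $C\sub\lambda$ be a club of
ordinals closed under the map from traces to colors. Then a tuple from $A$ can
have color $\gamma\in C$ only if $\gamma$ is an entry of its support.

Choose $\rho<\lambda$ such that each coordinate of $s$ which is bounded below
$\lambda$ on a set in $U$ is almost everywhere less than $\rho$. For
$\rho<\gamma<\gamma'<\lambda$ let
\[ B(\gamma,\gamma')=\{\alpha\in A:
   \rg(s(\alpha))\cap[\rho,\lambda)\sub(\gamma,\gamma')\}. \]
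For fixed $\gamma$ these sets increase with $\gamma'$, and their union is in $U$.
So their ordertypes have supremum $\kappa$. (Use regularity if $\lambda=\kappa$,
and count as in (d) if $\lambda<\kappa$.) We can therefore choose a continuous
increasing sequence $\langle\gamma_\xi\rangle_{\xi<\lambda}$ in $C$, above $\rho$,
such that $B=\bigcup_\xi B(\gamma_\xi,\gamma_{\xi+1})$ has size $\kappa$. No
$\gamma_\xi$ occurs in the support of an element of $B$. So $B$ omits every
$\gamma_\xi$.

\smallskip
\emph{Case 3: $\om<\nu=\cof(\lambda)<\lambda$.} Take a continuous sequence
$\langle\lambda_\xi\rangle_{\xi<\nu}$ cofinal in $\lambda$, with $\lambda_0=0$ and
$\lambda_{\xi+1}>\lambda_\xi\cdot2$. Give $a$ the color $\xi$ when
$F(a)\in[\lambda_\xi,\lambda_{\xi+1})$. By Cases 1 and 2, a set of size $\kappa$
omits a club $D\sub\nu$ of these colors. For $F$, it omits the club
$\bigcup_{\xi\in D}[\lambda_\xi,\lambda_\xi\cdot2]$, which has size $\lambda$.

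\smallskip
\emph{Case 4: $\cof(\lambda)=\om$.} Take increasing uncountable cardinals
$\lambda_n$ cofinal in $\lambda$. For $0<\xi<\om_1$, the sets
\[ C_\xi=\bigcup_n(\lambda_n\cdot\xi,\ \lambda_n\cdot(\xi+1)] \]
are pairwise disjoint clubs in $\lambda$ of size $\lambda$. Give $a$ the color
$\xi$ if $F(a)\in C_\xi$, and $0$ if there is no such $\xi$. By (b), some set in
$\sF$ omits some $\xi$ with $0<\xi<\om_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Clearly (b) implies (a). Lemmas \ref{above} and \ref{at} show that (a) implies
(c). If $\kappa<\Theta$, then (b) holds by Theorem \ref{below}.

Suppose $\kappa=\Theta$ has cofinality $\mu<\Theta$. Here we use Prikry's argument
\cite{Pr}. Choose cardinals $\kappa_\xi>\mu$, for $\xi<\mu$, cofinal in $\Theta$
and with $\sup_{\eta<\xi}\kappa_\eta<\kappa_\xi$, and normal measures $W_\xi$ on
$\kappa_\xi$. The measures can be chosen because they are $\OD$. Let $\sF$ consist
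of the sets $B\sub\Theta$ such that $B\cap\kappa_\xi\in W_\xi$ for all
sufficiently large $\xi$. This filter is uniform.

Let $F\colon[\Theta]^{<\om}\to\lambda$, where $\lambda<\Theta$. The sets
hereditarily ordinal definable from $F$ and $\langle W_\xi\rangle_{\xi<\mu}$ form
a model of $\ZFC$, in which the $W_\xi$ restrict to a sequence of normal measures.
Prikry's argument in this model (see the proof of \cite[Lemma 4.1(a)]{JKSW}) gives
sets $B_\xi\in W_\xi$, for all $\xi$ with $\kappa_\xi>\lambda$, such that $F$ takes
at most $\mu$ values on $[\bigcup_\xi B_\xi]^{<\om}$. Given any
$G\colon[\Theta]^{<\om}\to\Theta$, apply this to $F=\min(G,\kappa_0)$. We get a set
in $\sF$ which omits a color below $\kappa_0$. So $\sF$ is a J\'onsson filter. The
same argument shows that $\Theta$ is Rowbottom if $\mu=\om$.

Together with \ref{below}(d), this shows that $\kappa$ is Rowbottom whenever (c)
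holds and $\cof(\kappa)\in\{\om,\kappa\}$. Conversely, let $\kappa$ be Rowbottom.
If $\kappa=\om_1$ then (c) holds. If $\kappa>\om_1$ then (a) holds, by truncating
colorings at $\om_1$. Finally, $\om<\cof(\kappa)<\kappa$ is impossible. For we
could then split $\kappa$ into $\cof(\kappa)$ bounded intervals and color each
point by its interval, and every set of size $\kappa$ would realize uncountably
many colors.
\end{proof}

\end{document}
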